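# The commutation relations for Young tableau involutions, by counting cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ouchterlony determined the relations among four involutions on Young tableaux: the companion map $\tau$, the rotation $r$, the reversal $\chi$ and the fundamental symmetry map $\rho$. The central one is $(\chi r\rho)^3=I$. We give a short proof of his theorem, based on the fact that an inward slide does not disturb the rows above its starting cell. This shows, by one count of cells, that $\chi r\rho$ is conjugate to the rotation of a triangular array through $120^\circ$.

*Key words and phrases.* Young tableau, tableau switching, reversal, Littlewood–Richardson tableau, hive.

## 1. Preliminaries

### 1.1. Introduction

The main theorem of Ouchterlony's work on tableau involutions [12, Paper 3, Theorem 5.16] is a commutative diagram for $\tau$, $r$, $\chi$ and $\rho$. Its proof uses the theory of dual equivalence, the symmetry and duality theorems for RSK, and a calculation with Bender–Knuth transformations on a rectangular tableau made of three layers. Thomas and Yong [16] proved a braid identity which is a standard-tableau form of the threefold symmetry. They use evacuation growth diagrams and dual equivalence.

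It is known that the cyclic symmetries of Littlewood–Richardson coefficients are realised by linear maps on triangular arrays [4, 10, 13]. Their relation to switching is studied through mosaics by Purbhoo [15]. The closest work to ours is that of Azenhas, Conflitti and Mamede [2], who construct an action of $\mathbb Z_2\times S_3$ from linear-time maps and the reversal.

Here we read the linear map directly off the slides. Lemma 3.2 describes what happens when an arbitrary tableau is switched with a canonical one. Applied to a rotated Littlewood–Richardson tableau, it gives the threefold symmetry at once. It also replaces the RSK theory in the relations between $\chi$, $r$ and $\tau$. For Littlewood–Richardson tableaux the lemma amounts to a known description of $\rho$, which was conjectured in [14] and proved by other methods; see [1, 5, 9]. We use none of these results, and no lemma of [12]. The tools we import are the three classical facts of Section 1.3.

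Section 2 treats jeu de taquin, and Section 3 proves the threefold symmetry. Section 4 contains the remaining relations and the main result, Theorem 4.4.

### 1.2. Notation

Tableaux are semistandard. Their shapes $\lambda/\mu$ lie in a box $\square$ with $n$ rows and $d$ columns, and their letters lie in $\{1,\dots,m\}$. The complement of $\lambda$ is $\lambda^c=(d-\lambda_n,\dots,d-\lambda_1)$, and $(\lambda/\mu)^\bullet=\mu^c/\lambda^c$. We write $T_{\le j}$ and $T_{>j}$ for the parts of $T$ with letters at most $j$ and greater than $j$. The *outer shape* of $T_{\le j}$ consists of its cells together with $\mu$. Maps are composed from right to left.

The *row word* $w(T)$ lists the rows from bottom to top, each from left to right. A word is *Yamanouchi* if the weight of every suffix is a partition. We call $T$ an *LR tableau* if $w(T)$ is Yamanouchi. The only LR tableau of partition shape $\nu$ is the *canonical tableau* $\operatorname{can}(\nu)$, whose row $i$ is filled with the letter $i$.

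The *recording matrix* of $T$ is the $n\times m$ matrix whose $(i,j)$ entry counts the letters $j$ in row $i$. A *companion* of $T$ is a tableau with the transposed recording matrix. Let $\mathrm{YT}(\lambda/\mu,\nu/\kappa)$ be the set of tableaux of shape $\lambda/\mu$ having a companion of shape $\nu/\kappa$, which lies in a second box with $m$ rows. The involution $\tau$ sends $T$ to this companion and exchanges the two boxes. Column strictness of the companion says precisely that
$$
w(T)\,w(\operatorname{can}(\kappa))\ \text{ is Yamanouchi of weight }\nu. \tag{1}
$$

The *rotation* $r$ turns $T$ through $180^\circ$ in its box and replaces each letter $j$ by $m+1-j$. It rotates the recording matrix and both shapes, so
$$
r\tau=\tau r. \tag{2}
$$
We call $T$ *anti-LR* if $rT$ is LR. For LR and anti-LR tableaux we take the second box to be $\square$ as well, so that $m=n$. Another choice only translates the letters of anti-LR tableaux and the shapes of their companions. As in [12], these two classes are treated as disjoint.

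### 1.3. Three classical facts

**(A) Jeu de taquin** [6, §§1.2, 2.1, 5.2]. Slides preserve the Knuth class of the row word. Each class contains the word of exactly one tableau of partition shape, and the Yamanouchi property depends only on the class. In particular the rectification $\operatorname{jdt}(T)$ is independent of the order of the slides. By rotation, so is the result of sliding $T$ outwards into the south-east corner of $\square$.

**(B) Tableau switching** [3; 11, §2.2]. Suppose the inner shape of $T$ is the outer shape of $A$. Slide $T$ into the cells of $A$ in decreasing order of their letters, taking equal letters from right to left. Let $T'$ be the result. Label each vacated cell by the letter of $A$ at which its slide began, and call this filling $A'$. Then $A'$ is a tableau, and
$$X(A,T)=(T',A')$$
is an involution. Equivalently, $A'$ is obtained by sliding $A$ outwards into the cells of $T$ in increasing order, with $T'$ recording the vacated cells.

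In a union $A\cup B$ of an inner and an outer tableau, we regard the letters of $B$ as the larger ones. By the two descriptions of $X$, a switch with such a union can be made in two stages.

**(C) Greene's theorem** [7; 6, §3.1]. The sum of the first $k$ parts of the shape of $\operatorname{jdt}(T)$ is the greatest total length of $k$ disjoint weakly increasing subsequences of $w(T)$.

## 2. Jeu de taquin and the Schützenberger involution

Let $\operatorname{sh}(T)$ be the shape of $\operatorname{jdt}(T)$, and let $M$ be the recording matrix of $T$. Weakly increasing subsequences of $w(T)$ follow chains of positions in $M$ running weakly north-east. By (C), the sum of the first $k$ parts of $\operatorname{sh}(T)$ is therefore the greatest sum of entries of $M$ covered by $k$ such chains. We may thus write $\operatorname{sh}(M)$ for $\operatorname{sh}(T)$. Transposition and rotation preserve these chains, so
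$$
\operatorname{sh}(M)\ \text{ is unchanged when }M\text{ is transposed or rotated.} \tag{3}
$$

For $P$ of partition shape, the *Schützenberger involution* $\xi$ slides out the letters of $P$ from the smallest upwards, marking the cell vacated for a letter $i$ with $m+1-i$. In other words, $(\xi P)_{\le j}$ has shape $\operatorname{sh}(P_{>m-j})$. The following description is classical.

**Lemma 2.1.** *Let $T$ have recording matrix $M$, and let $P=\operatorname{jdt}(T)$. Then $P_{\le j}$ has shape $\operatorname{sh}(\text{first }j\text{ columns of }M)$, and $(\xi P)_{\le j}$ has shape $\operatorname{sh}(\text{last }j\text{ columns of }M)$. Consequently*
$$\operatorname{jdt}(rT)=\xi\operatorname{jdt}(T).$$

*Proof.* A Knuth relation exchanges two adjacent letters beside a third whose value lies weakly between theirs. Hence Knuth equivalence survives deleting all letters outside an interval. This gives $\operatorname{sh}(P_{\le j})=\operatorname{sh}(T_{\le j})$ and $\operatorname{sh}(P_{>m-j})=\operatorname{sh}(T_{>m-j})$, which are the first two claims. The last follows from these and (3). $\square$

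Applying the last formula twice shows that $\xi^2=I$. Put $\operatorname{can}^*(\nu)=\xi\operatorname{can}(\nu)$. Fact (A) and Lemma 2.1 give the following.

**Corollary 2.2.** *A tableau $T$ is LR of weight $\nu$ if and only if $\operatorname{jdt}(T)=\operatorname{can}(\nu)$. It is anti-LR of weight $(\nu_n,\dots,\nu_1)$ if and only if $\operatorname{jdt}(T)=\operatorname{can}^*(\nu)$. In particular, slides preserve both classes.*

## 3. The fundamental symmetry map and the reversal

### 3.1. Switching with a canonical tableau

For any tableau $T$ of shape $\lambda/\mu$, define $\sigma T$ by
$$
X(\operatorname{can}(\mu),T)=(\operatorname{jdt}(T),\sigma T).
$$
Since $\sigma T$ comes from $\operatorname{can}(\mu)$ by slides, it is LR of weight $\mu$. Since $X$ is an involution, the pair $(\operatorname{jdt}(T),\sigma T)$ determines $T$.

**Definition 3.1.** The *fundamental symmetry map* is the involution $\rho$ given by
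$$
\begin{aligned}
X(\operatorname{can}(\mu),T)&=(\operatorname{can}(\nu),\rho T) &&\text{if $T$ is LR},\\
X(\operatorname{can}^*(\mu),T)&=(\operatorname{can}^*(\nu),\rho T) &&\text{if $T$ is anti-LR},
\end{aligned}
$$
where $\nu=\operatorname{sh}(T)$. The *reversal* $\chi T$ of an arbitrary tableau is the second component of $X(\xi\operatorname{jdt}(T),\sigma T)$.

The first component of this last switch is $\operatorname{jdt}(\sigma T)=\operatorname{can}(\mu)$. Switching back, we see that $\chi T$ has shape $\lambda/\mu$ and that
$$
\operatorname{jdt}(\chi T)=\xi\operatorname{jdt}(T),\qquad \sigma\chi T=\sigma T. \tag{4}
$$
Thus $\chi$ is an involution which exchanges LR and anti-LR tableaux. If $V$ is anti-LR, then $\chi V$ is LR, so $\rho\chi V=\sigma\chi V=\sigma V$. Hence
$$
\chi=\rho\sigma\quad\text{on anti-LR tableaux.} \tag{5}
$$

### 3.2. The row lemma

**Lemma 3.2.** *Let $T$ be any tableau of shape $\lambda/\mu$, and let $T^{(j)}$ consist of its rows $j+1,\dots,n$. For $0\le j\le n$, the outer shape of $(\sigma T)_{\le j}$ is*
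$$(\lambda_1,\dots,\lambda_j,\ \operatorname{sh}(T^{(j)})).$$

*Proof.* In switching $\operatorname{can}(\mu)$ with $T$, we slide into the rows of $\mu$ from the bottom upwards. Stop when rows $n,\dots,j+1$ have been used. The cells vacated so far are those of $(\sigma T)_{>j}$, so the shape we seek is the current outer shape of $T$. A hole moves only down or to the right. Therefore the first $j$ rows are untouched, while the rows below them have been rectified. $\square$

### 3.3. The threefold symmetry

Let $U$ be an LR tableau of shape $\lambda/\mu$. For nonnegative integers with $x+y+z=n$, put
$$
h_U(x,y,z)=\text{the number of cells in the first $x+y$ rows of the outer shape of }U_{\le x}.
$$
This is the usual hive of $U$ [10, 13], but we need none of the hive inequalities. The letters in row $i$ of $U$ are at most $i$, so $h_U$ determines the outer shapes of all the $U_{\le j}$, and hence $U$. Note also that $h_U(0,0,n)=0$.

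Let $b=\sigma r$, a map from LR tableaux to LR tableaux.

**Lemma 3.3.** $\ h_{bU}(x,y,z)=h_U(y,z,x)+xd-|\mu|.$

*Proof.* The tableau $rU$ has outer shape $\mu^c$. Its rows below row $x$ are the rotation of the first $y+z$ rows of $U$. These rows of $U$ form an LR tableau, say of weight $\beta$, so $\operatorname{sh}((rU)^{(x)})=\beta$ by (3) and Corollary 2.2. By Lemma 3.2, the outer shape of $(bU)_{\le x}$ is
$$
(d-\mu_n,\dots,d-\mu_{n-x+1},\ \beta_1,\dots,\beta_{y+z}).
$$
Its first $x+y$ parts add up to
$$
xd-|\mu|+(\mu_1+\dots+\mu_{y+z})+(\beta_1+\dots+\beta_y).
$$
The two bracketed sums together count the cells in the first $y+z$ rows of the outer shape of $U_{\le y}$. That number is $h_U(y,z,x)$. $\square$

**Proposition 3.4.** *On LR tableaux, $(\chi r\rho)^3=I$.*

*Proof.* Apply Lemma 3.3 three times. The coordinates return to their places, and the added terms total $(x+y+z)d=nd$ minus a constant. So $h_{b^3U}-h_U$ is constant, and it vanishes at $(0,0,n)$. Hence $b^3=I$. By (5), $\chi r\rho=\rho\sigma r\rho=\rho b\rho$, which is conjugate to $b$. $\square$

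**Example 3.5.** Take $n=3$ and $d=4$. Here are the tableaux $U$, $bU$ and $b^2U$ of one orbit, with their hives. Row $i$ of a hive lists $h(j,i-j,n-i)$ for $j=0,\dots,i$, starting with $i=0$.
$$
\begin{array}{ccccc}
\begin{matrix}\cdot&\cdot&1&1\\ \cdot&1&2\\ 2&3\end{matrix}
&\longmapsto&
\begin{matrix}\cdot&\cdot&\cdot&1\\ \cdot&\cdot&1\\ \cdot&2\end{matrix}
&\longmapsto&
\begin{matrix}\cdot&\cdot&1\\ \cdot&1\\ 2\end{matrix}
\\[6ex]
\begin{matrix}0\\2\ \ 4\\3\ \ 6\ \ 7\\3\ \ 6\ \ 8\ \ 9\end{matrix}
&&
\begin{matrix}0\\3\ \ 4\\5\ \ 7\ \ 7\\6\ \ 8\ \ 9\ \ 9\end{matrix}
&&
\begin{matrix}0\\2\ \ 3\\3\ \ 5\ \ 5\\3\ \ 5\ \ 6\ \ 6\end{matrix}
\end{array}
$$

## 4. Commutation relations for the reversal

### 4.1. Rotation and companions

Let $T\in\mathrm{YT}(\lambda/\mu,\nu/\kappa)$. By (4) and Lemma 2.1, the tableaux $\chi T$ and $rT$ have the same rectification. Condition (1) depends only on the Knuth class of $w(T)$. Hence $\chi T$, like $rT$, has a companion of shape $(\nu/\kappa)^\bullet$.

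As in [12], we attach to $T$ the pair $(P,Q)=(\operatorname{jdt}(T),\operatorname{jdt}(\tau T))$.

**Proposition 4.1.** *On arbitrary tableaux with companions, $\chi r=r\chi$ and $\chi\tau=\tau\chi r$.*

*Proof.* Apply Lemma 2.1 to $\tau T$. By (3), the shape of $(\xi Q)_{\le j}$ is $\operatorname{sh}(T^{(n-j)})$. So Lemma 3.2 says that, given $\lambda$, the tableaux $Q$ and $\sigma T$ determine each other. It follows that a tableau of given shape is determined by $(P,Q)$, and by (4) that $\chi$ fixes $Q$. Together with (2) and Lemma 2.1, this gives
$$
\chi:(P,Q)\mapsto(\xi P,Q),\qquad r:(P,Q)\mapsto(\xi P,\xi Q),\qquad \tau:(P,Q)\mapsto(Q,P).
$$
Now $\chi rT$ and $r\chi T$ both lie in $\mathrm{YT}((\lambda/\mu)^\bullet,\nu/\kappa)$ and have the pair $(P,\xi Q)$. Likewise $\chi\tau T$ and $\tau\chi rT$ both lie in $\mathrm{YT}(\nu/\kappa,(\lambda/\mu)^\bullet)$ and have the pair $(\xi Q,P)$. $\square$

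### 4.2. The fundamental symmetry map

The next lemma is a case of Haiman's results on dual equivalence [8]. We include a proof from (A) and (B), in the manner of van Leeuwen [11].

**Lemma 4.2.** *Let $T_1,T_2$ have shape $\lambda/\mu$, with $\sigma T_1=\sigma T_2=S$. Let $A$ be any tableau of shape $\mu$, and write $X(A,T_i)=(P_i,A_i)$. Then $A_1=A_2$.*

*Proof.* Choose a standard tableau $Z$ of shape $\square/\lambda$, and write $X(T_i,Z)=(Z_i,R_i)$. Since $P_i=\operatorname{jdt}(T_i)$, we have $X(P_i,S)=(\operatorname{can}(\mu),T_i)$. Switching in two stages gives
$$X(P_i,\ S\cup Z)=(\operatorname{can}(\mu)\cup Z_i,\ R_i).$$
The first component is $\operatorname{jdt}(S\cup Z)$, so $Z_1=Z_2$. Call this tableau $Z'$. From $X(Z',R_i)=(T_i,Z)$ we get, again in two stages,
$$X(A\cup Z',\ R_i)=(P_i,\ A_i\cup Z).$$
Thus $A_i\cup Z$ is the result of sliding $A\cup Z'$ into the south-east corner of $\square$. By (A), it does not depend on $i$. $\square$

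By (4), the lemma applies to $T$ and $\chi T$. In particular, any tableau of shape $\mu$ could replace $\operatorname{can}(\mu)$ in the definition of the reversal.

**Proposition 4.3.** *On LR and anti-LR tableaux, $\chi\rho=\rho\chi$.*

*Proof.* Let $T$ be LR of shape $\lambda/\mu$ and weight $\nu$. Then $\operatorname{jdt}(\rho T)=\operatorname{can}(\mu)$ and $\sigma\rho T=T$. The definition of the reversal of $\rho T$ therefore reads
$$
X(\operatorname{can}^*(\mu),T)=(\operatorname{can}(\nu),\chi\rho T). \tag{6}
$$
By Lemma 4.2, the second component is unchanged when $T$ is replaced by $\chi T$. After this replacement it is $\rho\chi T$, by the definition of $\rho$. This proves the relation on LR tableaux. Conjugating by $\chi$ gives it on anti-LR tableaux. $\square$

### 4.3. The commutative diagram

Fix three partitions in $\square$. For each ordering $(\alpha,\beta,\gamma)$ of them, let $L^+(\alpha,\beta,\gamma)$ be the set of LR tableaux of shape $\gamma^c/\alpha$ and weight $\beta$. Let $L^-(\alpha,\beta,\gamma)$ be the set of anti-LR tableaux of the same shape and the reversed weight. We regard these as twelve distinct vertices, even if some of the partitions coincide. They are joined by
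$$
\begin{aligned}
\rho&:L^\pm(\alpha,\beta,\gamma)\to L^\pm(\beta,\alpha,\gamma),\\
\chi&:L^\pm(\alpha,\beta,\gamma)\to L^\mp(\alpha,\beta,\gamma),\\
r&:L^\pm(\alpha,\beta,\gamma)\to L^\mp(\gamma,\beta,\alpha).
\end{aligned}
$$
Add their twelve images under $\tau$, which consist of tableaux of partition or rotated partition shape, and join these among themselves by $r$ and $\chi$. Without the arrows $\rho$, the diagram falls into three blocks, one for each choice of $\beta$.

**Theorem 4.4** (Ouchterlony). *The following relations hold.*

1. *On arbitrary tableaux with companions, $r\tau=\tau r$, $\ \chi r=r\chi$ and $\chi\tau\chi\tau=r$.*
2. *On LR and anti-LR tableaux, $\chi\rho=\rho\chi$ and $(\chi r\rho)^3=I$.*

*The diagram above is commutative.*

*Proof.* The first part is (2) together with Proposition 4.1. The second part is Propositions 3.4 and 4.3. The relation $(\chi r\rho)^3=I$ passes to anti-LR tableaux because $\chi$ commutes with $r$ and $\rho$.

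By the first part, an arrow $r$ or $\chi$ between companions equals $\tau r\tau$ or $\tau\chi r\tau$, respectively. It is therefore enough to consider closed paths among the twelve vertices $L^\pm$. There $\chi$ is a central involution, and the involutions $\rho$ and $\chi r$ satisfy the defining relations of $S_3$. Every word thus reduces to one of twelve normal forms, indexed by $\mathbb Z_2\times S_3$. These carry a given vertex to twelve different vertices, so a closed path reduces to the identity. $\square$

**Remark 4.5.** Two auxiliary maps of [12] can be added to the diagram. The dual symmetry map $\rho'$ is $\sigma$ on anti-LR tableaux, and is the second component of (6) on LR tableaux. Hence $\rho'=\chi\rho$ in both cases. The map $\Omega$ is $\rho r\rho r\rho$ on LR tableaux, and this equals $\chi r$ by Theorem 4.4. Finally, $b=\rho\chi r=(\chi r\rho)^{-1}$, so Lemma 3.3 is an explicit linear formula for the inverse of the map of order three.

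## References

[1] O. Azenhas, *Skew RSK and the switching on ballot tableau pairs*, arXiv:1808.06095.

[2] O. Azenhas, A. Conflitti and R. Mamede, *A uniform action of the dihedral group $\mathbb Z_2\times D_3$ on Littlewood–Richardson coefficients*, arXiv:2501.01947.

[3] G. Benkart, F. Sottile and J. Stroomer, *Tableau switching: algorithms and applications*, J. Combin. Theory Ser. A 76 (1996).

[4] A. Berenstein and A. Zelevinsky, *Triple multiplicities for $sl(r+1)$ and the spectrum of the exterior algebra of the adjoint representation*, J. Algebraic Combin. 1 (1992).

[5] V. Danilov and G. Koshevoy, *Arrays and the octahedron recurrence*, arXiv:math/0504299.

[6] W. Fulton, *Young Tableaux*, Cambridge University Press, 1997.

[7] C. Greene, *An extension of Schensted's theorem*, Adv. Math. 14 (1974).

[8] M. Haiman, *Dual equivalence with applications, including a conjecture of Proctor*, Discrete Math. 99 (1992).

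[9] A. Henriques and J. Kamnitzer, *The octahedron recurrence and $\mathfrak{gl}_n$ crystals*, arXiv:math/0408114.

[10] A. Knutson and T. Tao, *The honeycomb model of $GL_n(\mathbb C)$ tensor products I*, J. Amer. Math. Soc. 12 (1999).

[11] M. A. A. van Leeuwen, *The Littlewood–Richardson rule, and related combinatorics*, arXiv:math/9908099.

[12] E. Ouchterlony, *On Young tableau involutions and patterns in permutations*, thesis, Linköpings universitet, arXiv:0908.0255.

[13] I. Pak and E. Vallejo, *Combinatorics and geometry of Littlewood–Richardson cones*, European J. Combin. 26 (2005).

[14] I. Pak and E. Vallejo, *Reductions of Young tableau bijections*, arXiv:math/0408171.

[15] K. Purbhoo, *Puzzles, tableaux, and mosaics*, arXiv:0705.1184.

[16] H. Thomas and A. Yong, *An $S_3$-symmetric Littlewood–Richardson rule*, arXiv:0704.0817.
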